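# Discovering a PDE from one noisy solution at nearly the $\sqrt n$ rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider recovering the whole nonlinearity $F$ of an equation $K_0u+F(K_1u)=f$ from $n$ noisy values of one solution. No parametric form or finite library is given, and $F$ is only assumed to be analytic. The solution typically visits a null set of arguments of $F$, so this is an extrapolation problem. For well-posed equations, we show that the local minimax rate for $F(z)$ is $n^{-\omega(z)/2+o(1)}$ at almost every $z$, where $\omega$ is the plurisubharmonic measure of the visited set. A debiased ridge estimator attains this rate without solving the PDE, and it comes with a confidence set of matching width. Our main theorem gives $\omega>0$ almost surely when the initial state, or the source of a semilinear elliptic equation, contains an arbitrarily small Gaussian component of finite smoothness. Every entire law is then recovered on every compact set at the rate $n^{-1/2+o(1)}$. A polynomial law of unknown degree is identified term by term, with $\sqrt n$-consistent, asymptotically normal coefficients. In contrast, no polynomial rate is possible when the solution is real-analytic and $F$ has more arguments than $u$ has variables.

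## 1 Introduction

In many applications the equation governing a measured field is unknown, and the purpose of the experiment is to find it. As an example, suppose that
$$\partial_tu+F(u,\partial_yu,\partial_y^2u)=0,$$
and that one solution is measured with noise at $n$ points $(t,y)$. The heat, Burgers, Fisher–KPP and Allen–Cahn equations all have this form. The law $F$ is a function on $\mathbb R^3$, but the data constrain it only on the surface swept out by $(u,\partial_yu,\partial_y^2u)$. To decide which terms are present, or to predict another experiment, one needs $F$ away from that surface.

Existing methods either select terms from a library [3, 14, 19] or represent $F$ by a neural network [18]. Their theory is of two kinds. Statistical results work within a finite library. He et al. [9] prove support recovery for the Lasso under an incoherence condition. Atchadé and Mukherjee [1] obtain $\sqrt n$-inference for a fixed number of parameters by debiasing a physics-informed neural network. Identifiability results allow larger classes but mostly concern exact data. See [20] for polynomial and analytic laws, [21] for chaotic dynamics, [10] for linear equations, and [16] for quantitative bounds for ODEs.

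The paper [1] closes by asking for extensions to infinite-dimensional unknowns and to growing libraries with variable selection. The obstacle is that the columns of a growing library, evaluated along one smooth solution, become nearly collinear. Assuming that they stay well conditioned would assume away the problem. We therefore ask: *when does one noisy solution determine the entire law, and at what rate?*

Some rigidity is necessary, because a merely smooth law can be changed freely off the visited set. We assume analyticity, which holds for the polynomial, exponential and trigonometric terms of the usual libraries. Our contributions are as follows.

1. We determine the minimax exponent for each solution (Theorem 1). Polynomial rates are possible exactly when the visited set is not *pluripolar*. This is a stronger requirement than identifiability.
2. We prove that the derivatives of a finitely smooth random field almost surely trace a non-pluripolar set, whatever its codimension (Theorem 2). This is the main result. It removes the need for any conditioning assumption on the library.
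3. We deduce the rate $n^{-1/2+o(1)}$ for all entire laws. For polynomial laws we obtain exact selection from the infinite library of monomials, followed by $\sqrt n$-inference (Theorem 3).
4. We show that the same equation can be learnable at a polynomial rate from its initial transient, and at no polynomial rate from any later window (Section 4).

Several ingredients come from earlier work. The bias correction is that of [1], in the tradition of [4], applied to weak-form residuals as in [14]. Power laws for noisy analytic continuation in one variable are well known [7, 11]. Diederich and Fornæss [8] constructed a smooth non-pluripolar curve, while graphs of quasianalytic functions are pluripolar [5]. We know of no earlier almost-sure result of this kind. Our proof uses Demailly's way of replacing a plurisubharmonic function by a holomorphic one [6], local nondeterminism [17], and a descent on doubling indices in the spirit of [13].

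Section 2 describes the method and Section 3 states the results. Section 4 gives examples and Section 5 lists open questions. Section 6 proves Theorem 2. The remaining proofs are in the appendix.

## 2 Methodology

Let $\Omega=(0,1)^d$, where one coordinate may be time. The unknown field $u_\star:\bar\Omega\to\mathbb R^m$ satisfies
$$K_0u_\star+F_\star(Z_{u_\star})=f,\qquad Z_u=\kappa+K_1u:\bar\Omega\to\mathbb R^N. \tag{2.1}$$
Here $K_0$ and $K_1=(K_{11},\dots,K_{1N})$ are known linear differential operators with smooth coefficients and order at most $\tau$, where $\tau\ge1$. The source $f$ is known and bounded. The known smooth map $\kappa$ allows coordinates of $x$ to be arguments of the law. A system is treated one equation at a time. Initial and boundary conditions are not used.

We observe $Y_i=u_\star(X_i)+\varepsilon_i$ for $1\le i\le n$. The *trace* of the solution is the compact set
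$$\Gamma=Z_{u_\star}(\bar\Omega)\subset\mathbb R^N .$$

Let $U\subset\mathbb C^N$ be a bounded convex open set that contains $\Gamma$ and is invariant under conjugation. Let $\mathcal F_U$ be the real Hilbert space of holomorphic functions on $U$ with $H(\bar z)=\overline{H(z)}$ and $\|H\|_U^2=\int_U|H|^2<\infty$. The unknown law $F_\star$ belongs to $\mathcal F_U$.

### 2.1 Debiased estimation of $F_\star$

**Stage I.** From the first $\lfloor n/\log n\rfloor$ observations, compute a regression estimator $\hat u$. We require that, with probability tending to one uniformly over true fields $u$ in a ball of $W^{\beta,2}$,
$$\|\hat u\|_{W^{\beta,2}}\le C,\qquad \|\hat u-u\|_{L^2}\le n^{-\beta/(2\beta+d)}(\log n)^C. \tag{2.2}$$
Least squares over the Sobolev ball has this property for $\beta>d/2$. For $\beta>2\tau+d$, these are also the bounds proved for the network estimator in [1, Section 3.2].

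**Stage II.** Fix $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\int\chi=1$. For a dyadic cube $Q=x_Q+r_Q[0,1]^d\subset\bar\Omega$, put
$$\varphi_Q(x)=r_Q^{\tau+d}\chi\big((x-x_Q)/r_Q\big).$$
Then
$$\sum_Q\|\varphi_Q\|_{C^\tau}^2<\infty,\qquad \int\varphi_Q=r_Q^{\tau+2d}. \tag{2.3}$$
Let $\mathcal Q_n$ consist of the dyadic cubes of volume at least $1/n$. There are at most $2n$ of them.

For a candidate law $H$, the derivative in $u$ of the weak residual $\int\varphi_Q\{K_0u+H(Z_u)-f\}$ is represented by
$$\mathsf G_{H,u,Q}=K_0^\dagger\varphi_Q+\sum_{j=1}^NK_{1j}^\dagger\big(\varphi_Q\,\partial_jH(Z_u)\big),$$
where $\dagger$ denotes the formal adjoint. Summing over the remaining $n'$ observations, define the debiased score $\mathsf S_n(H)\in\mathbb R^{\mathcal Q_n}$ by
$$\mathsf S_{n,Q}(H)=\int\varphi_Q\{K_0\hat u+H(Z_{\hat u})-f\}+\frac1{n'}\sum_i\mathsf G_{H,\hat u,Q}(X_i)\cdot\{Y_i-\hat u(X_i)\}. \tag{2.4}$$
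The estimator and the confidence set are given by
$$\mathcal L_n(H)=n\|\mathsf S_n(H)\|_2^2+\|H\|_U^2,\qquad \hat F=\arg\min_{\mathcal F_U}\mathcal L_n,\qquad \mathcal C_n=\{H\in\mathcal F_U:\mathcal L_n(H)\le\log n\}. \tag{2.5}$$
If $Z_{\hat u}(\bar\Omega)\not\subset U$, set $\hat F=0$ and $\mathcal C_n=\emptyset$.

The score is affine in $H$. Hence $\hat F$ is a kernel ridge estimator, found from a linear system of size at most $2n$, and $\mathcal C_n$ is an ellipsoid. On the polydisc $U_R=\{\max_j|z_j|<R\}$, the method is ridge regression on all monomials, with a penalty growing geometrically in the degree when $R>1$.

### 2.2 Entire laws and selection of terms

When $F_\star$ is entire, the radius can be chosen from the data.

> **Algorithm 1.**
> 1. Compute $\hat u$ and the score (2.4).
> 2. Find the largest integer $R\le\log n$ for which $\mathcal C_n$, computed with $U=U_R$, is nonempty. Let $\tilde F=\sum_\mu\tilde\theta_\mu z^\mu$ be the corresponding estimator, or $0$ if there is no such $R$.
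> 3. Select the terms $\hat S=\{\mu:|\tilde\theta_\mu|>n^{-1/4}\}$.
> 4. If $\hat S$ is finite, let $\hat\theta$ minimize $\|\mathsf S_n(\sum_{\mu\in\hat S}\theta_\mu z^\mu)\|_2^2$.

## 3 Theoretical results

An upper semicontinuous function on a domain in $\mathbb C^N$ is *plurisubharmonic* (psh) if it is not identically $-\infty$ and satisfies the sub-mean-value inequality on complex lines. The basic example is $\log|H|$ for a nonzero holomorphic $H$.

**Definition 1.** A set is *pluripolar* if some psh function on $\mathbb C^N$ equals $-\infty$ on it.

**Definition 2.** The *plurisubharmonic measure* of a compact set $\Gamma\subset U$ is $\omega=-h^*$, where
$$h(z)=\sup\{v(z):v\text{ psh on }U,\ v\le0,\ v\le-1\text{ on }\Gamma\}$$
and $h^*$ is the upper semicontinuous regularization of $h$.

The function $\omega$ is lower semicontinuous and takes values in $[0,1]$. It vanishes identically if $\Gamma$ is pluripolar, and is positive throughout $U$ otherwise. For a closed set $A\subset\bar\Omega$, write $\omega_A$ for the plurisubharmonic measure of $Z_{u_\star}(A)$. Thus $\omega=\omega_{\bar\Omega}$.

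**Assumption 1 (Data generating process).** The $X_i$ are uniform on $\Omega$, the $\varepsilon_i$ are $\mathcal N(0,\sigma^2I_m)$, and all are independent. Fix an integer $\beta>2\tau+d/2$. The model $\mathcal M$ consists of the pairs $(F,u)$ solving (2.1) with
$$\|F\|_U\le L,\qquad \|u\|_{W^{\beta,2}}\le L,\qquad \operatorname{dist}\big(Z_u(\bar\Omega),\mathbb C^N\setminus U\big)\ge1/L .$$
The pair $(F_\star,u_\star)$ satisfies these inequalities strictly.

The next assumption is needed only for lower bounds.

**Assumption 2 (Well-posedness).** For every neighborhood $V\subset U$ of $\Gamma$ there is a constant $C_V$ with the following property. If $H\in\mathcal F_U$ and $\sup_V|H|\le1/C_V$, then the equation with law $F_\star+H$ has a solution $u$ with $\|u-u_\star\|_{W^{\beta,2}}\le C_V\sup_V|H|$.

This follows from the implicit function theorem whenever the linearized problem is an isomorphism of Hölder spaces and the solution space embeds in $W^{\beta,2}$. By Schauder theory, this covers sufficiently regular spatially periodic solutions of autonomous parabolic equations. In that case the initial state can be kept fixed.

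### 3.1 The minimax exponent

Fix any $\gamma\in(0,1/2]$ and define the local models
$$\mathcal M_n(A)=\Big\{(F,u)\in\mathcal M:\max_A|Z_u-Z_{u_\star}|\le n^{-\gamma}\Big\}.$$

**Theorem 1.** *Let Assumption 1 hold, and let $\eta>0$.*

*(a) The confidence set is honest: $\inf_{\mathcal M}\mathbb P(F\in\mathcal C_n)\to1$.*

*(b) For every closed $A\subset\bar\Omega$ and every compact $E\subset U$,*
$$\sup_{\mathcal M_n(A)}\mathbb P\Big(\sup_{H\in\mathcal C_n\cup\{\hat F\}}\max_E|H-F|>n^{-\frac12\min_E\omega_A+\eta}\Big)\to0 .$$

*(c) If Assumption 2 also holds, then for Lebesgue-almost every $z\in U\cap\mathbb R^N$,*
$$\liminf_{n\to\infty}\ \inf_{T}\ \sup_{\mathcal M_n(\bar\Omega)}\mathbb P\big(|T-F(z)|>n^{-\omega(z)/2-\eta}\big)\ge\frac12,$$
*where the infimum is over all estimators.*

The proof is in Section S.2. The procedure does not know $\omega$, yet both its error and the width of $\mathcal C_n$ have the optimal exponent. The regression exponent $\beta/(2\beta+d)$ does not appear, because debiasing makes the first-stage error enter only at second order.

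### 3.2 Random fields have non-pluripolar traces

Theorem 1 gives a polynomial rate only if $\omega>0$. When $N>d$, the trace has dimension at most $d$ and Lebesgue measure zero. We show that it is nevertheless typically non-pluripolar.

For $w:(0,1)^\ell\to\mathbb R^m$, let $Jw=(D^\alpha w)_{|\alpha|\le\tau}\in\mathbb R^p$ list all derivatives up to order $\tau$.

**Assumption 3 (Random field).** For some $s>\tau+1$, the random field $w$ has the following properties.

1. Almost surely, $w\in C^b_{\rm loc}$ for every $b<s$.
2. For every ball $B(y,h)\subset(0,1)^\ell$, the conditional law of $Jw(y)$, given $w$ outside the ball, has a density bounded by $C\prod_{|\alpha|\le\tau}h^{-m(s-|\alpha|)}$.

The main example is $w=\bar w+\varsigma W$. Here $\bar w\in C^s$ is any deterministic function and $\varsigma>0$ is arbitrarily small. The components of $W$ are independent Matérn fields of smoothness $s$, meaning centered stationary Gaussian fields on $\mathbb R^\ell$ or the torus with spectral density comparable to $(1+|\lambda|)^{-2s-\ell}$. Section S.4 verifies the assumption for this example.

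**Theorem 2.** *Under Assumption 3, the following holds almost surely. For every $s'>s$ and every $\psi\in C^{s'}_{\rm loc}$, the graph*
$$\big\{(y,J(w+\psi)(y)):y\in(0,1)^\ell\big\}\subset\mathbb C^{\ell+p}$$
*is not pluripolar.*

The function $\psi$ may depend on $w$ in any way. The theorem therefore covers nonlinear solutions that equal a Gaussian field plus a smoother remainder. Every coordinate projection of the graph is also non-pluripolar, because the preimage of a pluripolar set under a projection is pluripolar.

### 3.3 The nearly parametric rate

**Theorem 3.** *Let Assumption 1 hold, let $F_\star$ be entire, and suppose that $\Gamma$ is not pluripolar.*

*(a) For every compact $E\subset\mathbb C^N$ and every $\eta>0$, Algorithm 1 satisfies*
$$\max_E|\tilde F-F_\star|=o_p(n^{-1/2+\eta}).$$

*(b) If $F_\star=\sum_{\mu\in S}\theta_{\star,\mu}z^\mu$ is a polynomial with support $S$, then $\mathbb P(\hat S=S)\to1$ and*
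$$\sqrt n(\hat\theta-\theta_\star)\Longrightarrow\mathcal N(0,\sigma^2M^{-1}\Sigma M^{-1}).$$
*Here $B_Q=(\int\varphi_QZ_{u_\star}^\mu)_{\mu\in S}$ and, with sums over all dyadic cubes,*
$$M=\sum_QB_QB_Q^\top,\qquad \Lambda=\sum_QB_Q\mathsf G_{F_\star,u_\star,Q}^\top,\qquad \Sigma=\int_\Omega\Lambda\Lambda^\top .$$

The proof is in Section S.3. No bound on the growth, degree or sparsity of $F_\star$ is required. The set $E$ can lie far from anything the experiment visited. In particular, the estimated equation predicts any other solution satisfying Assumption 2 with error $n^{-1/2+o(1)}$.

## 4 Examples

The statistical statements below are conditional on the random initial state or source.

### 4.1 Evolution equations

Let $x=(t,y)$ and $\ell=d-1\ge1$. Consider
$$\partial_tu_1+F_\star(y,Ju)=f,\qquad u(0,\cdot)=\bar w+\varsigma W,$$
where $J$ contains the spatial derivatives of all components of $u$. Take $A=\{t=0\}$. By Theorem 2, $\omega_A>0$ for almost every initial state. The exceptional set does not depend on the law.

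Theorem 1(b) then gives a polynomial rate, uniformly over all pairs in $\mathcal M$ with that initial state. Theorem 3 applies whenever the law is entire. The equation can be parabolic, hyperbolic or dispersive, provided its solution has the regularity in Assumption 1.

### 4.2 Elliptic equations

Consider
$$-\Delta u+F_\star(x,u,\nabla u)=\bar f+\varsigma W,$$
with arbitrary boundary conditions. Here $\bar f$ is smooth, $W$ is a Matérn field of smoothness $s-2$ with $s>3$, and the source is known.

The field $w=\varsigma(1-\Delta)^{-1}W$ is a Matérn field of smoothness $s$. The difference $\psi=u_\star-w$ satisfies
$$-\Delta\psi=\bar f+w-F_\star(x,u_\star,\nabla u_\star).$$
Interior Schauder estimates give $u_\star\in C^b_{\rm loc}$, and then $\psi\in C^{b+1}_{\rm loc}$, for every $b<s$. By Theorem 2, the trace is almost surely non-pluripolar.

### 4.3 Analytic solutions and the initial transient

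Suppose that $N>d$ and that $Z_{u_\star}$ is real-analytic on a neighborhood of $\bar\Omega$. Then $\Gamma$ lies in the holomorphic image of an open subset of $\mathbb C^d$, so it is pluripolar. Under Assumption 2, Theorem 1(c) excludes every polynomial rate, even if noiseless data would determine $F_\star$.

Both behaviors occur for the same equation. Take scalar laws with $Z_u=(u,\nabla u,\nabla^2u)$, where repeated second derivatives are listed once. Let the initial state be periodic and as in Section 4.1, with $s>2\beta$. Let $u_\star$ solve the heat equation, and take $L$ large enough.

The solution is analytic for $t>0$. Hence no polynomial rate is possible from a window $[t_0,t_0+1]$ with $t_0>0$. On the window $[0,1]$, the trace is the initial trace together with a pluripolar set, so $\omega=\omega_A>0$.

The alternatives in the proof of Theorem 1(c) can be taken with the same initial state. Consequently, for almost every $z$, the minimax rate over *all* pairs in $\mathcal M$ with this initial state is $n^{-\omega_A(z)/2+o(1)}$.

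## 5 Conclusion and future work

Whether one noisy solution determines an analytic law at a polynomial rate is decided by the pluripolarity of its trace. A small random perturbation of finite smoothness guarantees the favorable case.

The results are asymptotic. We have not identified the $n^{o(1)}$ factors, and $\omega$ may be very small far from the trace. The library is infinite, but the number $N$ of arguments is fixed. Letting $N$ grow would require quantitative bounds on $\omega$. It also remains to locate the threshold in Theorem 2 between finitely smooth and analytic random fields.

## 6 Proof of Theorem 2

Given a psh function $v$, we construct nested boxes centered on the graph along which the maximum of $v$ stays bounded below. Their intersection is a point of the graph where $v$ is finite. We use facts (P1)–(P5) from Section S.1.

In this section $N=\ell+p$, and $\mathbb D$ is the open unit disc. Let $C_0$ be the constant in (P4) for $(2\mathbb D)^N$. Set $D=4(Ns+2)$ and
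$$\mathcal G=\Big\{g\text{ holomorphic on }(2\mathbb D)^N:\ \int|g|^2\le C_0e^{2D},\ \max_{\overline{\mathbb D}^N}|g|\ge1\Big\}.$$
By Cauchy's estimates, $\mathcal G$ is compact for locally uniform convergence and uniformly Lipschitz on $\overline{\mathbb D}^N$.

**Step 1: two properties of $\mathcal G$.** The Taylor coefficients of $g\in\mathcal G$ are bounded by $C(2/3)^{|\mu|}$. Truncating at degree $C\log(1/r)$ and rounding the coefficients shows that, for small $r$, the set $\mathcal G$ contains an $r$-net for the supremum norm on $\overline{\mathbb D}^N$ of cardinality at most
$$\exp\{C(\log(1/r))^{N+1}\}. \tag{6.1}$$

Next, there is $c_0>0$ such that
$$\operatorname{Leb}\{a\in[-1,1]^N:|g(a)|\le\delta\}\le C\delta^{c_0},\qquad g\in\mathcal G,\ \delta>0. \tag{6.2}$$
To see this, note that no member of $\mathcal G$ vanishes identically on the real cube. By compactness, each $g$ has a point $a_0$ in the cube with $|g(a_0)|\ge c$.

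For $a_1$ on the boundary of the cube, consider $t\mapsto g(a_0+t(a_1-a_0))$. These functions are uniformly bounded on the complex $1/4$-neighborhood of $[0,1]$ and have modulus at least $c$ at $0$. By Montel's and Hurwitz's theorems, each has at most $k_0$ zeros $t_j$ in the $1/8$-neighborhood and is at least $c'\prod_j|t-t_j|$ in modulus on $[0,1]$. The constants $k_0\ge1$ and $c'>0$ are uniform.

The sublevel set on each such segment therefore has length at most $C\delta^{1/k_0}$. Integration in polar coordinates about $a_0$ proves (6.2).

**Step 2: boxes adapted to the graph.** Fix a rational $\epsilon\in(0,1)$. It suffices to find an event of probability one that works for all noninteger $s'>s+\epsilon$ and all $\psi\in C^{s'}_{\rm loc}$. Choose $b$ with
$$\max\{\tau+1,\lceil s\rceil-1\}<b<s,\qquad p(s-b)<c_0\epsilon. \tag{6.3}$$
This is possible because $c_0$ does not depend on $b$.

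Let $T_y$ be the Taylor polynomial of $w$ at $y$ of degree $\lfloor b\rfloor$, plus that of $\psi$ of degree $\lfloor s'\rfloor$. Define a polynomial automorphism of $\mathbb C^N$ and a compact box by
$$\Phi_{y,r}(\xi,\zeta)=\Big(y+r\xi,\ \big(D^\alpha T_y(y+r\xi)+r^{b-|\alpha|}\zeta_\alpha\big)_{|\alpha|\le\tau}\Big),\qquad \mathcal B(y,r)=\Phi_{y,r}(\overline{\mathbb D}^N).$$
In this chart, the point of the graph above $y'$ is
$$a_{y,r}(y')=\Big(\frac{y'-y}{r},\ \big(r^{|\alpha|-b}D^\alpha(w+\psi-T_y)(y')\big)_{|\alpha|\le\tau}\Big).$$
Write $a^0_{y,r}(y')$ for the same point when $\psi=0$.

For all sufficiently small $r$, the following hold uniformly over $y\in[1/4,3/4]^\ell$ and $|y'-y|_\infty\le r/2$.

* **(G1)** The points $a_{y,r}(y')$ and $a^0_{y,r}(y')$ lie in $[-1,1]^N$. They differ by $O(r^{s'-b})=o(r^\epsilon)$, and both are $O(1/r)$-Lipschitz in $y'$.
* **(G2)** $\mathcal B(y',r/2)\subset\mathcal B(y,r)$.
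* **(G3)** $\Phi_{y,r}^{-1}\mathcal B(y',r^2)$ contains the polydisc of radius $r^b/2$ about $a_{y,r}(y')$.

Property (G1) is Taylor's theorem, since $w\in C^{b'}_{\rm loc}$ for some $b'\in(b,s)$. For the other two, put
$$\Delta_\alpha(\xi)=r^{|\alpha|-b}D^\alpha(T_{y'}-T_y)(y+r\xi).$$
Expanding $T_{y'}-T_y$ about $y'$ shows that the coefficients of the polynomial $\Delta_\alpha$ are $O(r^{b'-b})$. Its supremum and its Lipschitz constant on $\overline{\mathbb D}^\ell$ are therefore $o(1)$. With $\xi'=(y'-y)/r$,
$$\Phi_{y,r}^{-1}\mathcal B(y',\lambda r)=\big\{|\xi-\xi'|_\infty\le\lambda,\ \ |\zeta_\alpha-\Delta_\alpha(\xi)|_\infty\le\lambda^{b-|\alpha|}\text{ for all }\alpha\big\}.$$
Also $a_{y,r}(y')=(\xi',\Delta(\xi'))$ and $b-|\alpha|>1$. Taking $\lambda=1/2$ gives (G2), and taking $\lambda=r$ gives (G3).

**Step 3: no member of $\mathcal G$ is small on a rescaled graph.** Let $\mathcal Y_r=r^2\mathbb Z^\ell\cap[1/4,3/4]^\ell$. We claim that, almost surely, for all sufficiently small dyadic $r$,
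$$\max_{|y'-y|_\infty\le r/4}\big|g(a^0_{y,r}(y'))\big|\ge r^\epsilon\qquad\text{for all }y\in\mathcal Y_r\text{ and }g\in\mathcal G. \tag{6.4}$$

Fix $r$ and $y$. Put $k=\lceil(\log(1/r))^{N+2}\rceil$ and $h=r/(20k)$. Place $k$ cubes of side $h$ in $\{|y'-y|_\infty\le r/4\}$, at distance at least $2h$ from each other and from $y$. Draw $y_i$ uniformly from the $i$th cube, independently of everything else, and set $a_i=a^0_{y,r}(y_i)$.

Given the points $y_1,\dots,y_i$, the Taylor polynomial of $w$ at $y$ and the points $a_1,\dots,a_{i-1}$ are determined by $w$ outside $B(y_i,h)$. By Assumption 3, the conditional density of $a_i$ given $a_1,\dots,a_{i-1}$ is thus at most
$$C(r/h)^\ell\prod_{|\alpha|\le\tau}\big(r^{b-|\alpha|}h^{-(s-|\alpha|)}\big)^m\le Ck^{\ell+ps}r^{-p(s-b)}.$$
For a fixed $g\in\mathcal G$, (6.2) and (6.3) give, for small $r$,
$$\mathbb P\big(a_i\in[-1,1]^N,\ |g(a_i)|\le2r^\epsilon\mid a_1,\dots,a_{i-1}\big)\le Ck^{\ell+ps}r^{c_0\epsilon-p(s-b)}\le\tfrac12 .$$
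The probability that these events occur for all $i\le k$ is at most $2^{-k}$.

Take a union bound over the net in (6.1) and over $y\in\mathcal Y_r$. The result is at most
$$Cr^{-2\ell}\exp\{C(\log(1/r))^{N+1}\}\,2^{-k},$$
which is summable over dyadic $r$. By (G1), almost surely all the $a_i$ lie in $[-1,1]^N$ once $r$ is small. If (6.4) then failed, some element of the net would be at most $r^\epsilon+r\le2r^\epsilon$ in modulus at every $a_i$. The Borel–Cantelli lemma proves the claim.

The rest of the proof is deterministic.

**Step 4: reducing the doubling index.** Let $v$ be psh on $\mathbb C^N$, and put
$$M(y,r)=\max_{\mathcal B(y,r)}v.$$
This is finite and nondecreasing in $r$. It is convex in $\log r$, by (P5) applied to $v\circ\Phi_{y,1}$.

Let $r$ be small and dyadic, and let $y\in\mathcal Y_r$. Suppose that $\nu>0$ satisfies $M(y,2r)-M(y,r)\le\nu$. We claim that there is $y'\in r^4\mathbb Z^\ell$ with $|y'-y|_\infty\le r/2$ such that
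$$M(y',r^2)\ge M(y,r)-\frac\nu4\log\frac1r,\qquad M(y',2r^2)-M(y',r^2)\le\frac\nu4. \tag{6.5}$$

Define
$$\tilde v=\frac{v\circ\Phi_{y,r}-M(y,r)}{\nu}.$$
Since $\Phi_{y,r}((2\mathbb D)^N)\subset\mathcal B(y,2r)$, we have $\tilde v\le1$ on $(2\mathbb D)^N$. Also $\tilde v(a)=0$ at some $a\in\overline{\mathbb D}^N$. By (P4), there is a holomorphic $g$ with
$$g(a)=1,\qquad \int_{(2\mathbb D)^N}|g|^2e^{-2D\tilde v}\le C_0 .$$
In particular $g\in\mathcal G$.

Take the point supplied by (6.4) and round it to $y'\in r^4\mathbb Z^\ell$. By (G1) and the Lipschitz bound on $\mathcal G$, the point $a'=a_{y,r}(y')$ satisfies $|g(a')|\ge r^\epsilon/2\ge r$. The mean-value inequality on the polydisc in (G3) yields
$$r\le|g(a')|\le Cr^{-Nb}\exp\Big\{\frac D\nu\big(M(y',r^2)-M(y,r)\big)\Big\}.$$
For small $r$, the exponential is therefore at least $r^{Ns+2}=r^{D/4}$. This is the first inequality in (6.5).

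By (G2), $M(y',r/2)\le M(y,r)$. Convexity now gives
$$M(y',2r^2)-M(y',r^2)\le\frac{\log2}{\log(1/(2r))}\big\{M(y',r/2)-M(y',r^2)\big\}\le\frac{\log2\cdot\log(1/r)}{\log(1/(2r))}\cdot\frac\nu4 .$$
The right side is at most $\nu/4$ for small $r$, which proves (6.5).

**Step 5: iteration.** Start from the center $y_0$ of the unit cube, a sufficiently small dyadic $r_0$, and any positive $\nu_0\ge M(y_0,2r_0)-M(y_0,r_0)$. Apply (6.5) repeatedly with
$$r_{j+1}=r_j^2,\qquad \nu_{j+1}=\nu_j/4 .$$
The centers move by at most $r_0$ in total, so $y_j\in\mathcal Y_{r_j}$ for every $j$. Summing the first inequality in (6.5), we obtain
$$M(y_j,r_j)\ge M(y_0,r_0)-\frac{\nu_0}{4}\log\frac1{r_0}\sum_{i\ge0}4^{-i}2^i=M(y_0,r_0)-\frac{\nu_0}{2}\log\frac1{r_0}.$$

By (G2), the boxes $\mathcal B(y_j,r_j)$ are nested. Their diameters tend to zero and their centers lie on the graph, so they shrink to a point $z_\infty$ of the graph. Upper semicontinuity gives
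$$v(z_\infty)\ge\limsup_jM(y_j,r_j)>-\infty .$$
Hence no psh function is identically $-\infty$ on the graph. $\square$

## S.1 Some results from pluripotential theory

Facts (P1), (P3) and (P5) are standard; see [12, Chapters 2 and 4].

**(P1)** Pluripolarity is a local property (Josefson's theorem), and it is preserved by countable unions. A pluripolar set meets $\mathbb R^N$ in a Lebesgue-null set. For $d<N$, the holomorphic image of an open subset of $\mathbb C^d$ is pluripolar, since it is covered by countably many complex submanifolds of positive codimension.

**(P2)** (Bedford–Taylor [2].) Let $h$ be the supremum of a family of psh functions that is locally bounded above. Then $h^*$ is psh, and $h=h^*$ outside a pluripolar set.

**(P3)** In Definition 2, $\omega\equiv0$ if $\Gamma$ is pluripolar, and $\omega>0$ on $U$ otherwise. If $v\le0$ is psh on $U$ and $v\le-1$ on $\Gamma$ outside a pluripolar set, then $v\le-\omega$. In particular, adding a pluripolar set to $\Gamma$ does not change $\omega$.

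**(P4)** (Ohsawa–Takegoshi [15], extension from a point.) For each bounded convex open set $O\subset\mathbb C^N$ there is a constant $C_O$ with the following property. For every psh $\phi$ on $O$ and every $a\in O$ with $\phi(a)>-\infty$, there is a holomorphic $g$ on $O$ with
$$g(a)=1,\qquad\int_O|g|^2e^{-\phi}\le C_Oe^{-\phi(a)}.$$

**(P5)** The maximum of a psh function over $\{|z_j|\le r_j,\ j\le N\}$ is a convex function of $(\log r_1,\dots,\log r_N)$.

## S.2 Proof of Theorem 1

For a true pair $(F,u)\in\mathcal M$, define the population score
$$\mathsf S_Q(H)=\int\varphi_Q\,(H-F)(Z_u),\qquad Q\in\mathcal Q_n .$$

**Lemma S.1.** *Uniformly over $\mathcal M$,*
$$\Xi_n:=\sup_{H\in\mathcal F_U}\frac{\|\mathsf S_n(H)-\mathsf S(H)\|_2}{1+\|H\|_U}=O_p(n^{-1/2}).$$

*Proof.* Condition on a first-stage estimator satisfying (2.2). Since $\beta>2\tau+d/2$, interpolation and Sobolev embedding give
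$$\|\hat u-u\|_{W^{\tau,2}}^2=o(n^{-1/2}),\qquad\|\hat u-u\|_{C^{2\tau}}=o(1).$$
For large $n$, the segments between $Z_u(x)$ and $Z_{\hat u}(x)$ lie in a fixed compact subset of $U$. On that set $|\partial^\mu H|\le C_\mu\|H\|_U$.

After integration by parts, the conditional mean of $\mathsf S_{n,Q}(H)$ is
$$\int\varphi_Q\big\{K_0u-f+H(Z_{\hat u})+\nabla H(Z_{\hat u})\cdot(Z_u-Z_{\hat u})\big\}.$$
By (2.1) and Taylor's theorem, this differs from $\mathsf S_Q(H)$ by at most $C\|\varphi_Q\|_\infty\|H\|_U\|\hat u-u\|_{W^{\tau,2}}^2$. By (2.3), the vector of these differences has norm $o(n^{-1/2})\|H\|_U$.

For the centered part, the chain rule gives
$$\mathsf G_{H,\hat u,Q}(x)=K_0^\dagger\varphi_Q(x)+\sum_{1\le|\mu|\le\tau+1}c_{\mu,Q}(x)\,\partial^\mu H(Z_{\hat u}(x)),\qquad|c_{\mu,Q}|\le C\|\varphi_Q\|_{C^\tau}.$$
Each summand in (2.4) is therefore a linear function of $(1,H)\in\mathbb R\oplus\mathcal F_U$ with values in $\ell^2(\mathcal Q_n)$. By (2.3), its Hilbert–Schmidt norm is at most $C|Y_i-\hat u(X_i)|$. The summands are conditionally independent. Their centered average thus has expected squared Hilbert–Schmidt norm at most $C/n'$, and this norm dominates the operator norm. $\square$

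The next lemma turns control of weak residuals into pointwise control, with no loss in the exponent.

**Lemma S.2.** *Let $(F_n,u_n)\in\mathcal M_n(A)$ and $H_n\in\mathcal F_U$, with $n$ running through any subsequence. Suppose that*
$$\|H_n\|_U\le C\log n,\qquad\max_{Q\in\mathcal Q_n}\Big|\int\varphi_QH_n(Z_{u_n})\Big|\le\frac{C\log n}{\sqrt n}. \tag{S.1}$$
*Then $\max_E|H_n|\le n^{-\frac12\min_E\omega_A+o(1)}$ for every compact $E\subset U$.*

*Proof.* We may discard the indices with $H_n\equiv0$. Put
$$v_n=\frac{\log|H_n|}{\log\sqrt n},\qquad v=\lim_{k\to\infty}\Big(\sup_{n\ge k}v_n\Big)^* .$$
The first bound in (S.1) gives $v\le0$. By (P1) and (P2), $v$ is psh or identically $-\infty$, and $v=\limsup v_n$ outside a pluripolar set. Since $v$ is a decreasing limit of upper semicontinuous functions,
$$\limsup_n\max_Ev_n\le\max_Ev\qquad\text{for every compact }E\subset U. \tag{S.2}$$
By (P3), it suffices to prove $v(z_0)\le-1$ at each $z_0=Z_{u_\star}(x_0)$, $x_0\in A$, for which $v(z_0)=\limsup v_n(z_0)$.

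Suppose instead that this common value is $a>-1$. Fix $0<\eta<\min\{\gamma,1/d\}/2$. By upper semicontinuity, (S.2) and Cauchy's estimate, there is a fixed ball about $z_0$ on which $|\nabla H_n|\le Cn^{(a+\eta)/2}$ for all large $n$. Along a further subsequence, $|H_n(z_0)|\ge n^{(a-\eta)/2}$.

Choose $Q\in\mathcal Q_n$ containing $x_0$, with $r_Q\asymp n^{-2\eta}$. The maps $Z_{u_n}$ are uniformly Lipschitz, so $|Z_{u_n}-z_0|\le Cn^{-2\eta}$ on $Q$. It follows that $H_n(Z_{u_n})=H_n(z_0)\{1+O(n^{-\eta})\}$ on $Q$. Since $\varphi_Q\ge0$, (2.3) gives
$$\Big|\int\varphi_QH_n(Z_{u_n})\Big|\ge c\,n^{(a-\eta)/2-2\eta(\tau+2d)}.$$
For small $\eta$, this contradicts (S.1). $\square$

*Proof of (a).* We have $\mathsf S(F)=0$. Lemma S.1 therefore gives $\mathcal L_n(F)=O_p(1)$, uniformly over $\mathcal M$.

*Proof of (b).* With probability tending to one, $F\in\mathcal C_n$ and $\Xi_n\le\sqrt{\log n/n}$. On this event $\hat F\in\mathcal C_n$. Moreover, for every $H\in\mathcal C_n$, the difference $H-F$ satisfies (S.1). If the asserted bound failed on this event for infinitely many $n$, the corresponding differences would contradict Lemma S.2.

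*Proof of (c).* By (P1) and (P2), the function $h$ of Definition 2 equals $-\omega$ at almost every real $z$. Fix such a $z$ and $\eta>0$. Choose a psh function $v\le0$ with $v\le-1$ on $\Gamma$ and $v(z)>-\omega(z)-\eta$.

Apply (P4) on $U$ with $\phi=v\log n$. After rescaling, we obtain a holomorphic $g_n$ with
$$g_n(z)=n^{v(z)/2},\qquad\int_U|g_n|^2n^{-v}\le C .$$
In particular $\|g_n\|_U\le C$. The open set $\{v<-1+\eta\}$ contains $\Gamma$. By the mean-value inequality, $|g_n|\le Cn^{(-1+\eta)/2}$ on a fixed, conjugation-invariant neighborhood $V$ of $\Gamma$.

Set $H_n(\zeta)=\frac12n^{-\eta}\{g_n(\zeta)+\overline{g_n(\bar\zeta)}\}$. Then $H_n\in\mathcal F_U$ and
$$\|H_n\|_U\to0,\qquad\sup_V|H_n|=o(n^{-1/2}),\qquad H_n(z)\ge n^{-\omega(z)/2-3\eta/2}.$$
By Assumption 2, the law $F_\star+H_n$ has a solution $u_n$ with $\|u_n-u_\star\|_{W^{\beta,2}}=o(n^{-1/2})$. This pair belongs to $\mathcal M_n(\bar\Omega)$ for large $n$.

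The Kullback–Leibler divergence between its data distribution and that of $(F_\star,u_\star)$ is $n\|u_n-u_\star\|_{L^2}^2/(2\sigma^2)$, which tends to zero. By Le Cam's two-point argument, every estimator errs by at least $H_n(z)/2$ with probability at least $1/2-o(1)$ under one of the two pairs. Since $\eta$ is arbitrary, (c) follows. $\square$

## S.3 Proof of Theorem 3

*Part (a).* Let $\omega^{(R)}$ be the plurisubharmonic measure of $\Gamma$ in $U_R$. We first show that $\omega^{(R)}\to1$ uniformly on $E$. Choose $\rho$ with $E\cup\Gamma\subset U_\rho$. By (P3) and lower semicontinuity, $a=\min_{\bar U_\rho}\omega^{(2\rho)}>0$.

Let $R>2\rho$, and let $v$ be a competitor in Definition 2 on $U_R$. Replacing $v$ by $\max(v,-1)$, we may assume $v\ge-1$. Put $q(r)=1+\max_{\bar U_r}v\in[0,1]$. If $q(2\rho)>0$, then $(1+v)/q(2\rho)-1$ is a competitor on $U_{2\rho}$. Hence $q(\rho)\le(1-a)q(2\rho)$, and this is trivial if $q(2\rho)=0$. By (P5),
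$$a\,q(2\rho)\le q(2\rho)-q(\rho)\le\frac{\log2}{\log(R/\rho)}.$$
Therefore
$$\omega^{(R)}\ge1-\frac{\log2}{a\log(R/\rho)}\qquad\text{on }U_{2\rho}.$$

Now fix an integer $R$ with $\min_E\omega^{(R)}>1-\eta$. Assumption 1 holds on $U_R$ for a suitable $L$. By Theorem 1(a), the radius selected by Algorithm 1 is at least $R$ with probability tending to one. The norm $\|\cdot\|_{U_R}$ increases with $R$, and the score does not depend on $R$. On this event, the restriction of $\tilde F$ therefore belongs to the confidence set for $U_R$. Theorem 1(b), with $\eta/4$ in place of $\eta$, proves (a).

*Part (b).* Apply (a) on the closed unit polydisc. Cauchy's formula gives
$$\sup_\mu|\tilde\theta_\mu-\theta_{\star,\mu}|=o_p(n^{-1/4}),$$
where the supremum is over all monomials. Hence $\mathbb P(\hat S=S)\to1$.

Let $B:\mathbb R^S\to\ell^2$ have rows $B_Q^\top$. If $B\theta=0$, then the continuous function $\sum_\mu\theta_\mu Z_{u_\star}^\mu$ has zero average against every $\varphi_Q$, so it vanishes. The polynomial $\sum_\mu\theta_\mu z^\mu$ then vanishes on the non-pluripolar set $\Gamma$, which forces $\theta=0$. Thus $M=B^\top B$ is invertible.

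Extend the score by zero outside $\mathcal Q_n$. On $\{\hat S=S\}$ it equals $\mathsf S_n(F_\star)+\hat B(\theta-\theta_\star)$, where $\hat B\to B$ in probability by Lemma S.1. Consequently
$$\hat\theta-\theta_\star=-(\hat B^\top\hat B)^{-1}\hat B^\top\mathsf S_n(F_\star).$$

The proof of Lemma S.1 shows that the conditional mean of $\mathsf S_n(F_\star)$ is $o_p(n^{-1/2})$. Since $\hat u\to u_\star$ in $C^{2\tau}$, replacing $\hat u$ by $u_\star$ changes each summand by a vector whose conditional second moment tends to zero. By (2.3), the same is true when the cubes outside $\mathcal Q_n$ are restored. As $n'/n\to1$,
$$\sqrt n(\hat\theta-\theta_\star)=-M^{-1}\frac1{\sqrt{n'}}\sum_i\Lambda(X_i)\varepsilon_i+o_p(1).$$
The central limit theorem completes the proof. $\square$

## S.4 Matérn fields satisfy Assumption 3

Part 1 follows from Kolmogorov's continuity criterion. For part 2, independence of the components reduces the claim to $m=1$. The deterministic mean plays no role, and $\varsigma$ only changes the constant.

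The Cameron–Martin norm of $W$ is equivalent to the $H^{s+\ell/2}$ norm. Each $\phi\in C_c^\infty(B(y,h))$ thus corresponds to a Gaussian variable $W_\phi$ with
$$\operatorname{Cov}(W_\phi,W(\cdot))=\phi,\qquad\operatorname{Var}W_\phi\le C\|\phi\|^2_{H^{s+\ell/2}}.$$
This variable is independent of the field outside the ball. By the Cauchy–Schwarz inequality, for every $c\in\mathbb R^p$,
$$\operatorname{Var}\big(c\cdot JW(y)\mid W\text{ outside }B(y,h)\big)\ge\frac{(c\cdot J\phi(y))^2}{C\|\phi\|^2_{H^{s+\ell/2}}}.$$

Fix $\phi_\alpha\in C_c^\infty(B(0,1))$ with $D^{\alpha'}\phi_\alpha(0)=\mathbf 1\{\alpha=\alpha'\}$ for $|\alpha|,|\alpha'|\le\tau$. Take
$$\phi=\sum_\alpha c_\alpha h^{-|\alpha|}\phi_\alpha\big((\cdot-y)/h\big),\qquad T=\sum_\alpha c_\alpha^2h^{-2|\alpha|}.$$
Then $c\cdot J\phi(y)=T$ and $\|\phi\|^2_{H^{s+\ell/2}}\le Ch^{-2s}T$. The conditional covariance of $JW(y)$ therefore dominates $C^{-1}\operatorname{diag}(h^{2(s-|\alpha|)})$. The conditional law is Gaussian, so its density obeys the required bound. $\square$
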